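\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\under{\backslash}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\AL{\mathsf{AL}}
\newcommand\Gom{\mathrm{G}^\omega\mathsf{ACT}^*}
\newcommand\Ginf{\mathrm{G}^\infty\mathsf{ACT}^*}
\newcommand\Gind{\mathrm{G}^{\mathrm{ind}}\mathsf{ACT}}
\newcommand\Rom{\mathcal{R}_\omega}
\newcommand\Rfin{\mathcal{R}_{\mathrm{fin}}}
\newcommand\Sub{\mathrm{Sub}}
\newcommand\To{\Rightarrow}
\newcommand\m{\mathbf}
\newcommand\amp{\mathbin{\&}}
\newcommand\rl[3]{\dfrac{#1}{#2}\;{\scriptstyle #3}}

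\title{Algebraic Proof Theory for Action Logic\\ beyond Continuity and Analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fussner, Santschi, and Sierra Miranda obtained cut-free proof systems for all classes of $*$-continuous action lattices defined by analytic quasiequations. We remove the hypothesis of $*$-continuity and weaken that of analyticity. In the commutative case, arbitrary structural quasiequations are allowed. For $*$-continuous classes our systems have the subformula property. Without $*$-continuity they are finitary and contain an induction rule, and we prove that the subformula property must then be lost: no finite system of sound schematic sequent rules with this property is complete for action logic. Cyclic proofs with analytic cuts are also incomplete. Both statements remain true if subformulas may be combined by arbitrary terms of bounded residual depth.
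\end{abstract}

\section{Introduction}

Action lattices \cite{Pra,Koz} combine the operations of Kleene algebras with those of residuated lattices. The logic of the $*$-continuous ones has a well-developed proof theory. Palka \cite{Pal} proved cut elimination for a calculus with an $\omega$-rule, and Das and Pous \cite{DP} did so for a non-wellfounded calculus. Much less is known about \emph{action logic}, the logic of all action lattices. Buszkowski \cite{Bus} showed that cut is not eliminable from the system of Jipsen \cite{Jip}, the cyclic system of \cite{DP} needs cut as well, and Kuznetsov \cite{Kuz} records the construction of a cut-free system as an open problem.

Reasoning from additional assumptions has been studied for $*$-continuous action lattices in \cite{KPS}, and for continuous algebras without residuals in \cite{MPW}. Our starting point is the theorem of Fussner, Santschi, and Sierra Miranda \cite{FSS} that the two infinitary calculi remain sound and cut-free complete when analytic structural rules are added. They propose the removal of $*$-continuity as the next problem, and they ask for a direct soundness proof for their non-wellfounded systems. We address both questions and also go beyond analytic rules.

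Our positive result, Theorem~\ref{thm:main}, concerns \emph{tame} sets $Q$ of quasiequations. These include all sets of analytic quasiequations, many cyclic conditions such as $xy\le y\Longrightarrow yx\le y$, and every set of structural quasiequations that contains commutativity. For tame $Q$ we give a finitary cut-free system for the class of \emph{all} action lattices satisfying $Q$, and two systems with the subformula property for its $*$-continuous members. When $Q$ is analytic, the latter two are the systems of \cite{FSS}. The Kleene star is essential to this extension: Ciabattoni, Galatos, and Terui \cite{CGT} showed that over residuated lattices the cyclic condition just displayed has no analytic equivalent.

The finitary systems contain an induction rule whose invariant need not be a subformula of its conclusion. We show that no other choice of rules avoids this. Action logic has no finite system of sound schematic rules with the subformula property (Theorem~\ref{thm:finite}), and the cuts in its cyclic proofs cannot be restricted to subformulas (Theorem~\ref{thm:cyclic}). So the problem recorded in \cite{Kuz} has a positive answer if one asks for a system without the cut rule, and a negative answer if one asks for a finite, sound sequent calculus with the subformula property.

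Several ingredients are borrowed. In Section~\ref{sec:prelim} we adapt the analytic completion of \cite{CGT}, replacing the elimination of variables by the computation of least solutions; the commutative case rests on work of Pilling \cite{Pil} and of Hopkins and Kozen \cite{HK}. Section~\ref{sec:systems} introduces the systems and proves soundness by infinite descent, as in \cite{BS}. Section~\ref{sec:completeness} proves completeness with residuated frames \cite{GJ,Oka}. Our induction rule is modeled on that of linear logic with fixed points \cite{Bae}. The idea of taking fixed points among closed sets represented by formulas comes from phase semantics for that logic, due to De, Jafarrahmani, and Saurin \cite{DJS} and, in the intuitionistic case, to Suzuki, Grellois, and Sano \cite{SGS}. Those papers treat commutative logics without further structural rules, and their invariants range over a richer language. Section~\ref{sec:failure} proves the negative results, using relations over a model of arithmetic with an automorphism. For other limitative results on induction and cyclic proofs, in first-order settings, see \cite{BT,OBT}.

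\section{Preliminaries}\label{sec:prelim}

\subsection{Action lattices}

A \emph{residuated lattice} is a lattice with a monoid structure and operations $\under,/$ such that $xy\le z\iff y\le x\under z\iff x\le z/y$. Its product distributes over all existing joins. A \emph{pre-action lattice} is a residuated lattice with a least element $0$ and an arbitrary unary operation ${}^*$. It is an \emph{action lattice} if for all $x,y$,
\begin{gather}
1\vee xx^*\le x^*,\tag{S1}\\
1\vee xy\le y\Longrightarrow x^*\le y.\tag{S2}
\end{gather}
Then $x^*=1\vee xx^*$. Applying (S2) to $y/y$ and $y\under y$ gives the usual induction laws $xy\le y\Longrightarrow x^*y\le y$ and $yx\le y\Longrightarrow yx^*\le y$.

An action lattice is \emph{$*$-continuous} if $x^*=\bigvee_{n\in\NN}x^n$ for all $x$. Every complete residuated lattice is an action lattice in exactly one way, and is then $*$-continuous. We write $\AL$ for the class of action lattices, $\AL^*$ for its $*$-continuous members, and $\mathsf K+Q$ for the members of $\mathsf K$ that satisfy $Q$.

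A \emph{Kleene term} is a term in $\vee,\cdot,{}^*,0,1$. A Kleene term $e(z_1,\dots,z_m)$ is monotone in each variable and denotes a regular language $L(e)$ over $\{z_1,\dots,z_m\}$. By induction on $e$, in any $*$-continuous action lattice we have
\begin{equation}\label{eq:sum}
e(\bar c)=\bigvee\{w(\bar c)\mid w\in L(e)\}.
\end{equation}
For any language $L$ over this alphabet, we say that $\m A$ \emph{satisfies} $z_1\cdots z_m\le L$ if, for all $\bar c\in A^m$, every upper bound of $\{w(\bar c)\mid w\in L\}$ lies above $c_1\cdots c_m$.

\subsection{Structural quasiequations}

\begin{definition}
A quasiequation is \emph{structural} if it has the form
\begin{equation}\label{eq:struct}
e_1\le y_1\amp\cdots\amp e_n\le y_n\Longrightarrow x_1\cdots x_m\le y_0,
\end{equation}
where $m,n\geq0$, the $e_i$ are Kleene terms, and the $x_j,y_i$ are variables, not necessarily distinct. It is \emph{triangular} if its variables can be ordered so that each premise has one of the forms $t\le y$, $ty\le y$, $yt\le y$, where all variables of $t$ precede $y$.

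A set $Q$ of structural quasiequations is \emph{tame} if all its members are triangular, or if it contains the commutativity law $x_2x_1\le y\Longrightarrow x_1x_2\le y$.
\end{definition}

The \emph{analytic} quasiequations of \cite{FSS} are the case in which $y_0=\dots=y_n$, the variables $x_1,\dots,x_m,y_0$ are distinct, and each $e_i$ is a product of variables among the $x_j$. They are triangular, and the commutativity law is one of them.

Let $q$ be as in \eqref{eq:struct} and let $z_1,\dots,z_m$ be fresh variables. The \emph{system of $q$} has the variables of $q$ as unknowns and the $z_j$ as parameters. It contains, for each unknown $y$, the inequality
\[
\bigvee\{e_i\mid 1\le i\le n,\ y_i=y\}\vee\bigvee\{z_j\mid x_j=y\}\le y.
\]

\begin{lemma}\label{lem:least}
Suppose that for every $\bar c\in A^m$ the system of $q$ has a least solution $(s_y(\bar c))_y$ in the action lattice $\m A$. Then $\m A$ satisfies $q$ if and only if $c_1\cdots c_m\le s_{y_0}(\bar c)$ for all $\bar c$.
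\end{lemma}

\begin{proof}
The least solution satisfies the premises of $q$. So if $q$ holds, then $c_1\cdots c_m\le s_{x_1}(\bar c)\cdots s_{x_m}(\bar c)\le s_{y_0}(\bar c)$. Conversely, a valuation $h$ satisfying the premises of $q$ is a solution for the parameters $c_j=h(x_j)$. Hence $h(x_1\cdots x_m)\le s_{y_0}(\bar c)\le h(y_0)$.
\end{proof}

Part 2 of the next lemma is due to Pilling \cite{Pil} for languages and to Hopkins and Kozen \cite{HK} in general. We include a proof.

\begin{lemma}\label{lem:solve}
There are Kleene terms $s_y(\bar z)$ that give the least solution of the system of $q$
\begin{enumerate}
\item in every action lattice, if $q$ is triangular;
\item in every commutative action lattice, if $q$ is any structural quasiequation.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Solve for the unknowns in order. The inequality for $y$ has the form $a\vee by\vee yc\le y$, where $a,b,c$ involve only parameters and earlier unknowns. Its least solution is $b^*ac^*$. We omit $b^*$ or $c^*$ when the corresponding summand is absent.

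2) By monotonicity, unknowns can be eliminated one at a time, so it suffices to solve one inequality $f(y)\le y$. By induction on $f$, we can write $f(y)=a\vee g(y)y$ with Kleene terms $a,g$ such that $y$ does not occur in $a$. The step for the star uses the identity $(a\vee b)^*=a^*\vee a^*b(a\vee b)^*$. Put $u=g(a)$ and $s=u^*a$. Every solution $y$ satisfies $a\le y$ and $uy\le y$, and hence $s\le y$.

To see that $s$ is a solution, let $x\sim x'$ mean $xu^*=x'u^*$. By commutativity, $\sim$ respects joins and products. It also respects stars: if $x\sim x'$, then $x(x')^*u^*\le(x')^*u^*$, so $x^*u^*\le(x')^*u^*$, and symmetrically. As $s\sim a$, we obtain $g(s)s=g(s)u^*a=g(a)u^*a\le s$. Clearly $a\le s$.
\end{proof}

For a member $q$ of a tame set, let $e_q$ be the term $s_{y_0}$, taken from part 1 whenever $q$ is triangular. For arbitrary structural $q$, let $L_q$ be the $y_0$-component of the least solution in the algebra of languages over $\{z_1,\dots,z_m\}$, at the parameters $\{z_j\}$. This is the context-free language obtained by reading the system as a grammar.

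\begin{proposition}\label{prop:linear}
Let $Q$ be a set of structural quasiequations and $\m A$ an action lattice.
\begin{enumerate}
\item If $Q$ is tame, then $\m A$ satisfies $Q$ if and only if it satisfies $z_1\cdots z_m\le e_q$ for all $q\in Q$.
\item Suppose that $\m A$ is complete, or that $\m A$ is $*$-continuous and $Q$ is tame. Then $\m A$ satisfies $Q$ if and only if it satisfies $z_1\cdots z_m\le L_q$ for all $q\in Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Apply Lemmas~\ref{lem:least} and~\ref{lem:solve}. The commutativity law is triangular, so if it belongs to $Q$, then either side of the equivalence makes $\m A$ commutative.

2) In a complete action lattice, Kleene terms preserve joins of increasing sequences, so least solutions are joins of the finite iterates starting from $0$. If $\m A$ is complete, the map $L\mapsto\bigvee_{w\in L}w(\bar c)$ preserves the unit, products, and all joins. It therefore preserves least solutions, and Lemma~\ref{lem:least} applies.

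Now let $\m A$ be $*$-continuous, and assume that $q$ is triangular or $\m A$ is commutative. The subsets of the monoid of $\m A$ form a complete action lattice, which is commutative if $\m A$ is. Compute there the least solution at the parameters $\{c_j\}$, once by the preceding paragraph and once by Lemma~\ref{lem:solve}. This gives
\[
\{w(\bar c)\mid w\in L_q\}=\{w(\bar c)\mid w\in L(e_q)\}.
\]
By \eqref{eq:sum}, the conditions $z_1\cdots z_m\le L_q$ and $z_1\cdots z_m\le e_q$ are equivalent in $\m A$. The claim follows as in part 1.
\end{proof}

\begin{example}\label{ex:strict}
For $xy\le y\Longrightarrow yx\le y$ we obtain $z_1z_2\le z_2^*z_1$. In the presence of commutativity, $xyy\le y\Longrightarrow xy\le y$ gives $z_1z_2\le(z_1z_2)^*z_2$.

Tame sets define strictly more subclasses of $\AL^*$ than analytic ones do. The triangular quasiequation $xx\le y\amp xy\le y\Longrightarrow x\le y$ holds in the powerset algebra $\wp(\ZZ_n)$ of every finite cyclic group, and fails in $\wp(\ZZ)$. An analytic quasiequation that fails in $\wp(\ZZ)$, however, fails at singleton values of the $x_j$, and hence fails in $\wp(\ZZ_n)$ for large $n$.
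\end{example}

\section{Three proof systems and their soundness}\label{sec:systems}

\subsection{Rules}

A \emph{formula} is a term in the language of action lattices. A \emph{sequent} $\alpha_1,\dots,\alpha_n\To\beta$ is \emph{true} under a valuation $h$ if $h(\alpha_1)\cdots h(\alpha_n)\le h(\beta)$. We write $\epsilon$ for the empty sequence and $\alpha^{(n)}$ for a sequence of $n$ copies of $\alpha$.

A \emph{schematic rule} has finitely many premises and a conclusion, built from sequence metavariables and terms over formula metavariables. Reading metavariables as variables, commas as products, and $\To$ as $\le$ turns such a rule into a quasiequation. The rule is \emph{sound} if this quasiequation holds in $\AL$. The rules of Figure~\ref{fig:rules} are sound, and so is
\[
\rl{\Pi\To\alpha\qquad\Gamma,\alpha,\Delta\To\beta}{\Gamma,\Pi,\Delta\To\beta}{\mathrm{Cut}}.
\]

\begin{figure}[t]
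\begin{gather*}
\rl{}{p\To p}{\mathrm{id}\ (p\text{ a variable})}\qquad
\rl{}{\Gamma,0,\Delta\To\beta}{0\mathrm L}\qquad
\rl{\Gamma,\Delta\To\beta}{\Gamma,1,\Delta\To\beta}{1\mathrm L}\qquad
\rl{}{\To1}{1\mathrm R}\\[1.5ex]
\rl{\Gamma,\alpha_i,\Delta\To\beta}{\Gamma,\alpha_0\wedge\alpha_1,\Delta\To\beta}{\wedge\mathrm L}\qquad
\rl{\Gamma\To\beta_0\quad\Gamma\To\beta_1}{\Gamma\To\beta_0\wedge\beta_1}{\wedge\mathrm R}\\[1.5ex]
\rl{\Gamma,\alpha_0,\Delta\To\beta\quad\Gamma,\alpha_1,\Delta\To\beta}{\Gamma,\alpha_0\vee\alpha_1,\Delta\To\beta}{\vee\mathrm L}\qquad
\rl{\Gamma\To\beta_i}{\Gamma\To\beta_0\vee\beta_1}{\vee\mathrm R}\\[1.5ex]
\rl{\Gamma,\alpha_0,\alpha_1,\Delta\To\beta}{\Gamma,\alpha_0\cdot\alpha_1,\Delta\To\beta}{\cdot\mathrm L}\qquad
\rl{\Gamma\To\beta_0\quad\Delta\To\beta_1}{\Gamma,\Delta\To\beta_0\cdot\beta_1}{\cdot\mathrm R}\\[1.5ex]
\rl{\Pi\To\alpha_0\quad\Gamma,\alpha_1,\Delta\To\beta}{\Gamma,\Pi,\alpha_0\under\alpha_1,\Delta\To\beta}{\under\mathrm L}\qquad
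\rl{\beta_0,\Gamma\To\beta_1}{\Gamma\To\beta_0\under\beta_1}{\under\mathrm R}\\[1.5ex]
\rl{\Pi\To\alpha_0\quad\Gamma,\alpha_1,\Delta\To\beta}{\Gamma,\alpha_1/\alpha_0,\Pi,\Delta\To\beta}{/\mathrm L}\qquad
\rl{\Gamma,\beta_0\To\beta_1}{\Gamma\To\beta_1/\beta_0}{/\mathrm R}\\[1.5ex]
\rl{}{\To\beta^*}{*\mathrm R_0}\qquad
\rl{\Gamma\To\beta\quad\Delta\To\beta^*}{\Gamma,\Delta\To\beta^*}{*\mathrm R_1}
\end{gather*}
\caption{Common rules}\label{fig:rules}
\end{figure}

The three systems differ in their left rule for the star:
\begin{gather*}
\rl{(\Gamma,\alpha^{(n)},\Delta\To\beta)_{n\in\NN}}{\Gamma,\alpha^*,\Delta\To\beta}{*\mathrm L_\omega}\qquad
\rl{\Gamma,\Delta\To\beta\quad\Gamma,\alpha,\alpha^*,\Delta\To\beta}{\Gamma,\alpha^*,\Delta\To\beta}{*\mathrm L}\\[1.5ex]
\rl{\To\delta\qquad\alpha,\delta\To\delta\qquad\Gamma,\delta,\Delta\To\beta}{\Gamma,\alpha^*,\Delta\To\beta}{\mathrm{Ind}}
\end{gather*}
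For a language $L$ and a Kleene term $e$ over $z_1,\dots,z_m$, we also consider
\[
\rl{(\Gamma,w(\Pi_1,\dots,\Pi_m),\Delta\To\beta)_{w\in L}}{\Gamma,\Pi_1,\dots,\Pi_m,\Delta\To\beta}{\mathrm R(L)}\qquad
\rl{\Gamma,e(\widehat\Pi_1,\dots,\widehat\Pi_m),\Delta\To\beta}{\Gamma,\Pi_1,\dots,\Pi_m,\Delta\To\beta}{\mathrm K(e)}
\]
Here $w(\Pi_1,\dots,\Pi_m)$ is a concatenation of sequences, and $\widehat\Pi$ is the product of the formulas in $\Pi$, with $\widehat\epsilon=1$.

\begin{definition}
For a set $Q$ of structural quasiequations, let $\Rom(Q)=\{\mathrm R(L_q)\mid q\in Q\}$. If $Q$ is tame, let $\Rfin(Q)$ contain, for each $q\in Q$, the rule $\mathrm R(L(e_q))$ if $e_q$ is star-free, and the rule $\mathrm K(e_q)$ otherwise.
\end{definition}

A rule of $\Rom(Q)$ may have infinitely many premises, whereas those of $\Rfin(Q)$ have finitely many. If $Q$ is analytic, both sets consist of the corresponding analytic rules of \cite{FSS}.

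\subsection{Proofs and proof systems}

A \emph{$*$-thread} along a branch of a derivation is a sequence of antecedent occurrences of one formula $\alpha^*$ in consecutive sequents. Each occurrence is followed by one at the same position within the same sequence metavariable or, if it is principal in $*\mathrm L$, by the displayed $\alpha^*$ of the right premise. A thread is \emph{progressing} if it is principal infinitely often.

\begin{definition}
Each of the following systems contains the common rules and does not contain Cut.
\begin{enumerate}
\item $\Gom$ has the rule $*\mathrm L_\omega$. Its proofs are wellfounded trees.
\item $\Ginf$ has the rule $*\mathrm L$. Its proofs are trees in which every infinite branch has a progressing $*$-thread.
\item $\Gind$ has the rule Ind and the axioms $\alpha\To\alpha$ for all formulas $\alpha$. Its proofs are finite trees.
\end{enumerate}
We write ${}+\mathcal R$ for the addition of a set of rules $\mathcal R$.
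\end{definition}

\begin{lemma}[cf.\ \cite{DP,FSS}]\label{lem:unfold}
Every sequent provable in $\Gom+\mathcal R$ is provable in $\Ginf+\mathcal R$.
\end{lemma}

\begin{proof}
Replace each $*\mathrm L_\omega$ by the infinite chain of $*\mathrm L$ inferences with conclusions $\Gamma,\alpha^{(n)},\alpha^*,\Delta\To\beta$. As the original proof is wellfounded, an infinite branch eventually stays in one chain, where it has a progressing thread.
\end{proof}

The following proof makes no use of wellfounded systems, as asked for in \cite{FSS}.

\begin{proposition}\label{prop:sound}
Let $\mathcal R$ be a set of rules of the form $\mathrm R(L)$, and let $\m A\in\AL^*$ satisfy $z_1\cdots z_m\le L$ for each of them. Then every sequent provable in $\Ginf+\mathcal R+\mathrm{Cut}$ is valid in $\m A$.
\end{proposition}

\begin{proof}
Suppose that the conclusion of a proof is false under $h$. A \emph{marking} of a sequent assigns natural numbers to some of the starred formulas of its antecedent. An occurrence of $\alpha^*$ marked by $n$ has the value $h(\alpha)^n$, and unmarked formulas have their values under $h$. Call the marking \emph{refuting} if the sequent is false with these values. By $*$-continuity and the distributivity of products over joins, every refuting marking extends to a total refuting marking.

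Consider an inference whose conclusion has a total refuting marking. Each sequence metavariable occurs exactly once in the conclusion, so we can copy its marks to its occurrences in the premises. A rule other than $*\mathrm L$ has no marked principal formula, and it preserves truth in $\m A$ whatever values its sequence metavariables take. For $\mathrm R(L)$ this follows from the hypothesis by residuation. Hence some premise receives a refuting marking. For $*\mathrm L$, let $n$ be the mark of the principal formula. If $n=0$, the left premise receives a refuting marking. If $n>0$, the right premise does, once its displayed $\alpha^*$ is marked by $n-1$.

Iterating from the root, we obtain an infinite branch. Marks do not increase along its $*$-threads, and they decrease at principal occurrences. So no thread on this branch is progressing, a contradiction.
\end{proof}

\section{Cut-free completeness}\label{sec:completeness}

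The dual algebra of a residuated frame is complete, so its star is necessarily $*$-continuous. To treat all action lattices, we pass to a subalgebra of its star-free reduct and give that subalgebra a star of its own.

\subsection{Residuated frames}

Let $\vdash$ denote provability in an extension of $\Gom$ or $\Gind$. Let $W$ be the monoid of finite sequences of formulas under concatenation $\circ$. A subset of $W$ is \emph{closed} if it is an intersection of sets of the form
\[
\{\Pi\in W\mid{}\vdash\Gamma,\Pi,\Delta\To\beta\}.
\]
Write $\gamma(X)$ for the least closed set containing $X$, and $[\beta]$ for $\{\Pi\mid{}\vdash\Pi\To\beta\}$. These are the Galois-closed sets of a residuated frame. By \cite{GJ}, we have $\gamma(X)\circ\gamma(Y)\subseteq\gamma(X\circ Y)$, and the closed sets form a complete residuated lattice $\m W^+$. Its meets are intersections, its joins are closures of unions, $0=\gamma(\varnothing)$, $1=\gamma(\{\epsilon\})$, and
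\[
X\cdot Y=\gamma(X\circ Y),\qquad X\under Y=\{\Pi\mid X\circ\{\Pi\}\subseteq Y\},\qquad Y/X=\{\Pi\mid\{\Pi\}\circ X\subseteq Y\}.
\]

We use the following observation throughout. Suppose that, for all $\Gamma,\Delta,\beta$, provability of the sequents $\Gamma,\Pi_i,\Delta\To\beta$ implies that of $\Gamma,\Pi,\Delta\To\beta$. Then every closed set containing all the $\Pi_i$ contains $\Pi$.

For a formula $\alpha$, put
\[
F(\alpha)=\{X\in W^+\mid\alpha\in X\subseteq[\alpha]\}.
\]

\begin{lemma}[cf.\ \cite{GJ,Oka}]\label{lem:okada}
We have $[p]\in F(p)$ for variables $p$, $\gamma(\varnothing)\in F(0)$, and $\gamma(\{\epsilon\})\in F(1)$. If $X\in F(\alpha)$ and $Y\in F(\beta)$, then $X\bullet Y\in F(\alpha\bullet\beta)$ for $\bullet\in\{\wedge,\vee,\cdot,\under,/\}$.
\end{lemma}

\begin{proof}
The first claims follow from id, $0$L, $1$L, and $1$R. For $\wedge,\vee,\cdot$, the left rule gives $\alpha\bullet\beta\in X\bullet Y$. The right rule shows that the closed set $[\alpha\bullet\beta]$ includes $X\cap Y$, $X\cup Y$, or $X\circ Y$, respectively. If $\Pi\in X$, then $\vdash\Pi\To\alpha$, and since $\beta\in Y$, the rule $\under$L gives $(\Pi,\alpha\under\beta)\in Y$. So $\alpha\under\beta\in X\under Y$. If $\Pi\in X\under Y$, then $(\alpha,\Pi)\in Y\subseteq[\beta]$, so $\Pi\in[\alpha\under\beta]$ by $\under$R. The case of $/$ is symmetric.
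\end{proof}

\begin{lemma}\label{lem:rules}
If the system contains $\mathrm R(L)$, then $\m W^+$ satisfies $z_1\cdots z_m\le L$. If it contains $*\mathrm L_\omega$ and $X\in F(\alpha)$, then $\bigvee_nX^n\in F(\alpha^*)$.
\end{lemma}

\begin{proof}
Let $Y$ be an upper bound of the elements $w(X_1,\dots,X_m)$ for $w\in L$, and let $\Pi_j\in X_j$. Then $Y$ contains every $w(\Pi_1,\dots,\Pi_m)$, and so it contains $(\Pi_1,\dots,\Pi_m)$. Hence $X_1\cdots X_m\subseteq Y$. Next, $\bigvee_nX^n$ contains every $\alpha^{(n)}$, and so it contains $\alpha^*$. Each $X^n$ is included in $[\alpha^*]$ by $*\mathrm R_0$ and $*\mathrm R_1$.
\end{proof}

Now suppose that the system extends $\Gind$. By Lemma~\ref{lem:okada}, the set $D=\bigcup_\alpha F(\alpha)$ is a subalgebra of the star-free reduct of $\m W^+$. For $X\in D$, define
\[
X^\star=\bigcap\{Y\in D\mid\epsilon\in Y\text{ and }X\circ Y\subseteq Y\}.
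\]

\begin{lemma}\label{lem:D}
If $X\in F(\alpha)$, then $X^\star\in F(\alpha^*)$. With this operation, $D$ is an action lattice $\m D$. If the system contains $\mathrm K(e)$, then $\m D$ satisfies $z_1\cdots z_m\le e$.
\end{lemma}

\begin{proof}
We first show that for every formula $\varphi$ and every $X\in D$,
\begin{equation}\label{eq:star}
\varphi\in X\Longrightarrow\varphi^*\in X^\star.
\end{equation}
Let $Y$ occur in the intersection defining $X^\star$, and choose $\delta$ with $Y\in F(\delta)$. Both $\epsilon$ and $(\varphi,\delta)$ belong to $Y\subseteq[\delta]$, so $\To\delta$ and $\varphi,\delta\To\delta$ are provable. Since $\delta\in Y$, the rule Ind gives $\varphi^*\in Y$. This proves \eqref{eq:star}.

Let $X\in F(\alpha)$. The axiom $\alpha^*\To\alpha^*$ gives $[\alpha^*]\in F(\alpha^*)\subseteq D$, and by $*\mathrm R_0$ and $*\mathrm R_1$ this set occurs in the intersection. Thus $\alpha^*\in X^\star\subseteq[\alpha^*]$, and $X^\star$ is closed, so $X^\star\in F(\alpha^*)$. By construction, $X^\star$ is then the least $Y\in D$ with $1\vee X\cdot Y\le Y$. Hence (S1) and (S2) hold in $\m D$.

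Finally, let $\Pi_j\in X_j\in D$. Then $\widehat\Pi_j\in X_j$ by $\cdot$L and $1$L. By induction on $e$, using \eqref{eq:star} and the left rules for $0,1,\vee,\cdot$, the formula $e(\widehat\Pi_1,\dots,\widehat\Pi_m)$ belongs to $e^{\m D}(X_1,\dots,X_m)$. By $\mathrm K(e)$, so does the sequence $(\Pi_1,\dots,\Pi_m)$.
\end{proof}

\subsection{Cut-free completeness}

\begin{theorem}\label{thm:main}
Let $Q$ be a set of structural quasiequations.
\begin{enumerate}
\item If $Q$ is tame, then the finitary system $\Gind+\Rfin(Q)$ is sound and complete for $\AL+Q$.
\item If $Q$ is tame, then $\Gom+\Rom(Q)$ and $\Ginf+\Rom(Q)$ are sound and complete for $\AL^*+Q$.
\item For arbitrary $Q$, the latter two systems are sound and complete for the class of complete action lattices satisfying $Q$.
\end{enumerate}
Adding Cut to any of these systems yields no new sequents. In parts 2 and 3, every formula in a proof is a subformula of its conclusion.
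\end{theorem}

\begin{proof}
1) The rule Ind is sound by (S2). The rules of $\Rfin(Q)$ preserve truth in $\AL+Q$ by Proposition~\ref{prop:linear}(1). So the system is sound, also with Cut.

For completeness, form $\m D$ from the system without Cut. It satisfies $z_1\cdots z_m\le e_q$ for each $q\in Q$: if $e_q$ is star-free, it inherits this inequality from $\m W^+$ by Lemma~\ref{lem:rules}, and otherwise Lemma~\ref{lem:D} applies. Hence $\m D\in\AL+Q$. Let $h$ be the valuation into $\m D$ with $h(p)=[p]$. By Lemmas~\ref{lem:okada} and~\ref{lem:D}, $h(\alpha)\in F(\alpha)$ for all $\alpha$. If $\alpha_1,\dots,\alpha_n\To\beta$ is valid in $\AL+Q$, then
\[
(\alpha_1,\dots,\alpha_n)\in h(\alpha_1)\cdots h(\alpha_n)\subseteq h(\beta)\subseteq[\beta],
\]
and so the sequent is provable.

2) and 3) Soundness, also with Cut, follows from Proposition~\ref{prop:linear}(2), Lemma~\ref{lem:unfold}, and Proposition~\ref{prop:sound}. For completeness, form $\m W^+$ from $\Gom+\Rom(Q)$. It is a complete action lattice, and it satisfies $Q$ by Lemma~\ref{lem:rules} and Proposition~\ref{prop:linear}(2). Repeat the argument of part 1 in $\m W^+$, using Lemma~\ref{lem:rules} for the star. Lemma~\ref{lem:unfold} transfers completeness to $\Ginf+\Rom(Q)$. The subformula property is visible from the rules.
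\end{proof}

The main theorem of \cite{FSS} is part 2 for analytic $Q$. By Example~\ref{ex:strict}, part 2 alone already covers strictly more classes.

\subsection{MacNeille completions}

\begin{corollary}
If $Q$ is tame, then $\AL^*+Q$ is closed under MacNeille completions.
\end{corollary}

\begin{proof}
A residuated lattice $\m A$ is a join-dense subalgebra of its MacNeille completion \cite{GJ}, and the inclusion preserves existing joins. If $\m A\in\AL^*$, it therefore preserves the star. In $z_1\cdots z_m\le e_q$, the left side distributes over joins in each variable and the right side is monotone. So this inequality passes from $\m A$ to the completion, and Proposition~\ref{prop:linear}(1) applies.
\end{proof}

\section{Failure of the subformula property}\label{sec:failure}

In this section we show that the subformula property cannot be added to Theorem~\ref{thm:main}(1), even when $Q=\varnothing$ and other rules are allowed.

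The \emph{residual depth} of a term is the greatest number of symbols $\under,/$ on a branch of its syntax tree. For a sequent $S$, let $\Sub_d(S)$ consist of all formulas $t(\varphi_1,\dots,\varphi_n)$, where the $\varphi_i$ are subformulas of $S$ and $t$ has residual depth at most $d$. This set contains $0$ and $1$, and it is closed under subformulas and under $\wedge,\vee,\cdot,{}^*$.

\subsection{A family of valid sequents}

Fix an even number $k\geq8$. Take variables $a,a',u$, variables $b_i$ for $1\le i\le k$, and variables $p_i,v_i,r_i$ for $0\le i\le k$. Consider the hypotheses
\begin{equation}\tag{H}
\begin{gathered}
uav_0\le a,\qquad ua'v_k\le a',\qquad p_0\le a,\qquad p_k\le a',\\
p_i\le p_{i-1}b_i,\qquad b_iv_i\le v_{i-1}b_i,\qquad b_ir_i\le r_{i-1}\qquad(i\text{ odd}),\\
p_ib_i\le p_{i-1},\qquad v_ib_i\le b_iv_{i-1},\qquad r_i\le b_ir_{i-1}\qquad(i>0\text{ even}),
\end{gathered}
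\end{equation}
and the conclusion
\begin{equation}\tag{C}
u^*p_kv_k^*r_k\le u^*ar_0\vee a'v_k^*r_k.
\end{equation}
We build the hypotheses into a single sequent. Put $\pi_0=p_0\wedge a$, $\nu_0=v_0$, $\rho_0=r_0$, and for $i>0$,
\begin{align*}
\pi_i&=p_i\wedge(\pi_{i-1}b_i),&\nu_i&=v_i\wedge(b_i\under(\nu_{i-1}b_i)),&\rho_i&=r_i\wedge(b_i\under\rho_{i-1})&&(i\text{ odd}),\\
\pi_i&=p_i\wedge(\pi_{i-1}/b_i),&\nu_i&=v_i\wedge((b_i\nu_{i-1})/b_i),&\rho_i&=r_i\wedge(b_i\rho_{i-1})&&(i\text{ even}).
\end{align*}
Let $\mu=u\wedge(a/(a\nu_0))\wedge(a'/(a'\nu_k))$, and let $S_k$ be the sequent
\[
\mu^*,\ \pi_k\wedge a',\ \nu_k^*,\ \rho_k\To\mu^*a\rho_0\vee a'\nu_k^*\rho_k.
\]
Under any valuation into a pre-action lattice that satisfies (H), the formulas $\mu,\pi_i,\nu_i,\rho_i$ have the same values as $u,p_i,v_i,r_i$. In that case $S_k$ is true exactly when (C) holds.

\begin{lemma}\label{lem:valid}
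The sequent $S_k$ is valid in $\AL$. In particular, \textup{(H)} implies \textup{(C)} in every action lattice.
\end{lemma}

\begin{proof}
Let $\theta_0=a$, and let $\theta_i$ be $\theta_{i-1}b_i$ for odd $i$ and $\theta_{i-1}/b_i$ for even $i>0$. We show by induction that
\[
\pi_i\le\theta_i,\qquad\mu\theta_i\nu_i\le\theta_i,\qquad\theta_i\rho_i\le a\rho_0.
\]
The case $i=0$ is immediate, and the first inequality follows by monotonicity. For odd $i$,
\[
\mu\theta_{i-1}b_i\nu_i\le\mu\theta_{i-1}\nu_{i-1}b_i\le\theta_{i-1}b_i,\qquad\theta_{i-1}b_i\rho_i\le\theta_{i-1}\rho_{i-1}.
\]
For even $i$ we have $\theta_ib_i\le\theta_{i-1}$, and so
\[
\mu\theta_i\nu_ib_i\le\mu\theta_ib_i\nu_{i-1}\le\theta_{i-1},\qquad\theta_i\rho_i\le\theta_ib_i\rho_{i-1}\le\theta_{i-1}\rho_{i-1}.
\]
This completes the induction.

Put $\iota=\theta_k\wedge a'$ and $\chi=\mu^*\iota\vee\iota\nu_k^*$. Then $\mu\iota\nu_k\le\iota$, and hence $\mu\iota\nu_k^*=\mu\iota\vee\mu\iota\nu_k\nu_k^*\le\chi$. It follows that $\mu\chi\le\chi$, so $\mu^*\iota\nu_k^*\le\mu^*\chi\le\chi$. Therefore
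\[
\mu^*(\pi_k\wedge a')\nu_k^*\rho_k\le\chi\rho_k\le\mu^*\theta_k\rho_k\vee a'\nu_k^*\rho_k\le\mu^*a\rho_0\vee a'\nu_k^*\rho_k.\qedhere
\]
\end{proof}

This proof uses $k/2$ nested residuals to carry $a$ to a place where it can be intersected with $a'$. We now construct a model of (H) in which (C) fails, but in which induction holds as long as $a$ and $a'$ have not been brought together.

\subsection{A twisted relational model}

By the Ehrenfeucht--Mostowski theorem \cite{EM}, every first-order theory with an infinite model has a model with a nontrivial automorphism. Let $M$ be a model of the complete theory of $(\NN,+,\cdot,<,0,1)$ with such an automorphism $\sigma$. Replacing $\sigma$ by its inverse if necessary, choose $c\in M$ with $c<\sigma c$. Since $\sigma$ preserves parity,
\begin{equation}\label{eq:gap}
c+1<\sigma c.
\end{equation}

\emph{Definable} will mean first-order definable in $M$ with parameters. Induction and the least number principle hold for definable sets, and $\sigma$ and $\sigma^{-1}$ map definable subsets of $M^n$ to definable subsets. For a definable binary relation $T$, the coding of sequences gives a uniformly definable family $(T^\ell)_{\ell\in M}$ such that $T^0$ is the identity and $T^{\ell+1}=TT^\ell$. This family is unique by induction, so $\sigma(T^\ell)=(\sigma T)^{\sigma\ell}$.

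Partially order the set of \emph{sorts} $\{\bot,0,1,\dots,k,\top\}$ by making $\bot$ least, $\top$ greatest, and
\[
0\prec1\succ2\prec3\succ\cdots\succ k.
\]
A chain has at most four elements. It contains at most two numbers, and if it contains two, they are consecutive. Put $M_\top=\{0\}$ and $M_s=M$ for $s\neq\top$. A \emph{point} $x_s$ consists of a sort $s$ and an element $x\in M_s$. Let $U$ be the preorder consisting of all pairs $(x_s,y_t)$ with $s\preceq t$. The subsets of $U$ form a residuated lattice $\m B$ under intersection, union, and relational composition, with
\begin{align*}
X\under Y&=\{(\xi,\eta)\in U\mid\forall\zeta\,((\zeta,\xi)\in X\to(\zeta,\eta)\in Y)\},\\
Y/X&=\{(\xi,\eta)\in U\mid\forall\zeta\,((\eta,\zeta)\in X\to(\xi,\zeta)\in Y)\}.
\end{align*}
For $s\preceq t$, the \emph{block} $X_{st}\subseteq M_s\times M_t$ consists of the pairs $(x,y)$ with $(x_s,y_t)\in X$.

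Suppose that all diagonal blocks $X_{ss}$ are definable. Let $N_X$ be the off-diagonal part of $X$. Let $D_X$ have the diagonal blocks $\bigcup_{\ell\in M}X_{ss}^\ell$, with powers taken on $M_s$, and empty off-diagonal blocks. Define
\[
X^*=\bigcup_{n=0}^3D_X(N_XD_X)^n.
\]
Since $(N_XD_X)^4=\varnothing$, we have
\begin{equation}\label{eq:unfold}
X^*=D_X(1\cup N_XX^*).
\end{equation}
For all other $X$, put $X^*=U$. This makes $\m B$ a pre-action lattice.

Let $\sigma_\bot=\sigma$, and let $\sigma_s$ be the identity for $s\neq\bot$. Call a subset $T\subseteq M_s\times M_t$ \emph{straight} if it is definable, and \emph{twisted} if $\{(\sigma_sx,\sigma_ty)\mid(x,y)\in T\}$ is definable. Call the pairs of sorts $(\bot,i)$ with $0\le i\le k$ \emph{critical}. For noncritical pairs the two notions coincide. For $(\bot,\bot)$ and $(\bot,\top)$ this holds because $\sigma$ and $\sigma^{-1}$ preserve definability and $M_\top=\{0\}$, and for the other pairs it is trivial.

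\begin{definition}
For $j\in\NN$, consider the intervals of integers
\[
I_j=[0,k-2j-2],\qquad J_j=[2j+2,k].
\]
Let $B_j$ consist of those $X\in B$ whose noncritical blocks are definable and whose block $X_{\bot i}$ is straight for all $i\in I_j$ and twisted for all $i\in J_j$.
\end{definition}

We have $0,1\in B_0\subseteq B_1\subseteq\cdots$. If $k\geq4j+4$, then $I_j$ and $J_j$ overlap, so the numbers in any chain all lie in $I_j$ or all lie in $J_j$. In that case the following holds.
\begin{itemize}
\item[$(\dagger)$] For every chain $C$ of sorts, the blocks $X_{st}$ with $X\in B_j$ and $s,t\in C$ are all straight or all twisted.
\end{itemize}

\begin{lemma}\label{lem:local}
Let $k\geq4j+4$ and $X,Y\in B_j$.
\begin{enumerate}
\item $X\cap Y$, $X\cup Y$, $XY$, and $X^*$ belong to $B_j$.
\item $X\under Y$ and $Y/X$ belong to $B_{j+1}$.
\item \textup{(S1)} and \textup{(S2)} hold for $x=X$ and $y=Y$.
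\end{enumerate}
\end{lemma}

\begin{proof}
1) and 2) Straight sets and twisted sets are each closed under finite unions and intersections, which settles the lattice operations.

The block $(s,t)$ of $XY$, $X\under Y$, or $Y/X$ is defined by quantifying over a third point. It is therefore a finite union or intersection of \emph{pieces}, one for each possible sort $r$ of that point. In the three cases we have $s\preceq r\preceq t$, $r\preceq s$, and $t\preceq r$, respectively, so $\{r,s,t\}$ is a chain. Each piece is defined from two blocks on this chain by Boolean connectives and one quantifier over $M_r$. It is straight if both blocks are straight. Since $\sigma_r,\sigma_s,\sigma_t$ are bijections, it is twisted if both blocks are twisted.

If $(s,t)$ is noncritical, every piece is thus definable by $(\dagger)$. Let $(s,t)=(\bot,i)$. For the product we have $r\preceq i$. The intervals $I_j$ and $J_j$ have even endpoints, so they are $\preceq$-downsets of $\{0,\dots,k\}$. Hence, if $i$ belongs to one of them and $r$ is a number, then $r$ belongs to it too. This gives $XY\in B_j$. For the residuals, if $r$ is a number, then $|r-i|\le1$. So $i\in I_{j+1}$ implies $r,i\in I_j$, and $i\in J_{j+1}$ implies $r,i\in J_j$. This gives part 2. Finally, $D_X,N_X\in B_j$, and hence $X^*\in B_j$.

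3) Let $X'$ be the diagonal part of $X$. Then $1\cup X'D_X\subseteq D_X$, and $N_XX^*\subseteq X^*$ by \eqref{eq:unfold}. This gives (S1). Suppose that $1\cup XY\subseteq Y$. For a point $\eta$ and a sort $s$, the section $\{x\mid(x_s,\eta)\in Y\}$ is definable, because every block of $Y$ is straight or twisted. This section is closed under $X_{ss}$-predecessors. By induction in $M$, it is closed under $X_{ss}^\ell$-predecessors for all $\ell\in M$. Thus $D_XY\subseteq Y$. Also $N_XY\subseteq Y$, and so $X^*\subseteq X^*Y\subseteq Y$.
\end{proof}

Define a valuation $h$ into $\m B$ as follows, where $x$ ranges over $M$:
\begin{align*}
h(u)&=\{((x+1)_\bot,x_\bot)\},&h(v_i)&=\{(x_i,(x+1)_i)\},\\
h(a)&=\{(x_\bot,x_0)\},&h(a')&=\{(x_\bot,(\sigma x)_k)\},\\
h(p_i)&=\{(0_\bot,0_i)\},&h(r_i)&=\{((c+1)_i,0_\top)\},\\
h(b_i)&=\{(x_{i-1},x_i)\}\quad(i\text{ odd}),&h(b_i)&=\{(x_i,x_{i-1})\}\quad(i\text{ even}).
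\end{align*}

\begin{proposition}\label{prop:model}
The valuation $h$ satisfies \textup{(H)}, and both \textup{(C)} and $S_k$ are false under it. If $k\geq4d+8$, then $h$ maps $\Sub_d(S_k)$ into $B_{d+1}$.
\end{proposition}

\begin{proof}
The inequalities in the last two lines of (H) hold as equalities. The first line holds because $\sigma0=0$ and $\sigma(x+1)=\sigma x+1$.

On the sort $\bot$, the relation $h(u^*)$ is $\geq$, and on the sort $k$, the relation $h(v_k^*)$ is $\le$. So the left side of (C) contains $(x_\bot,0_\top)$ for every $x\in M$. The right side contains this pair exactly when $x\geq c+1$ or $\sigma x\le c+1$. By \eqref{eq:gap}, neither holds for $x=c$. Hence (C) and $S_k$ are false.

The values of the variables of $S_k$ lie in $B_0$. For $a$ this uses $0\notin J_0$, and for $a'$ it uses $k\notin I_0$. Since (H) holds, the values of $\mu,\pi_i,\nu_i,\rho_i$ also lie in $B_0$. Every subformula of $S_k$ is obtained from these formulas and the variables by a term of residual depth at most $1$, so its value lies in $B_1$. The last claim follows from Lemma~\ref{lem:local} by induction on terms.
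\end{proof}

\subsection{Finite proofs}

\begin{lemma}\label{lem:compact}
Let $\varphi(\bar x)$ be a quantifier-free first-order formula valid in $\AL$. There is $n\in\NN$ with the following property. If $\bar g$ is a tuple in a pre-action lattice, and \textup{(S1)} and \textup{(S2)} hold whenever $x,y$ are values at $\bar g$ of terms of residual depth at most $n$, then $\varphi(\bar g)$ holds.
\end{lemma}

\begin{proof}
Pre-action lattices form an elementary class. If (S1) and (S2) hold for the values of all terms at $\bar g$, then $\bar g$ generates an action lattice, and so $\varphi(\bar g)$ holds. By compactness, finitely many of these instances suffice.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $\mathcal G$ be a finite set of sound schematic rules and let $d\in\NN$. For all sufficiently large even $k$, the valid sequent $S_k$ has no finite proof in $\mathcal G$ whose formulas all belong to $\Sub_d(S_k)$. In particular, no finite system of sound schematic rules with the subformula property is complete for action logic.
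\end{theorem}

\begin{proof}
Choose $n$ as in Lemma~\ref{lem:compact} for the quasiequations of all rules in $\mathcal G$, and let $k\geq4(d+n)+8$. Consider an instance of a rule whose formulas belong to $\Sub_d(S_k)$. This set contains the formulas substituted for the formula metavariables, and the products of the sequences substituted for the sequence metavariables. Let $\bar g$ list their values under $h$.

By Proposition~\ref{prop:model}, terms of residual depth at most $n$ take values in $B_{d+n+1}$ at $\bar g$. By Lemmas~\ref{lem:local}(3) and~\ref{lem:compact}, the instance preserves truth under $h$. So a finite proof consisting of such instances has a true conclusion, whereas $S_k$ is false under $h$.
\end{proof}

The theorem applies in particular to $\Gind+\mathrm{Cut}$. Its proof also applies to hypersequents, and to sequents with structural counterparts of $\wedge,\vee,\cdot,{}^*$, provided that each of the finitely many rules is expressed by a universal sentence true in $\AL$. The model has a purely algebraic consequence as well.

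\begin{corollary}
The class of Kleene algebras that embed into action lattices is not finitely axiomatizable.
\end{corollary}

\begin{proof}
The class is closed under subalgebras. If it were finitely axiomatizable, the \L o\'s--Tarski theorem would give a single universal axiom for it, and this axiom would be valid in $\AL$. By Lemmas~\ref{lem:local} and~\ref{lem:compact}, the axiom holds in $(B_0,\cup,\cdot,{}^*,0,1)$ for large $k$. But in this algebra (H) does not imply (C), so by Lemma~\ref{lem:valid} it embeds into no action lattice.
\end{proof}

\subsection{Cyclic proofs}

A proof is \emph{cyclic} if it has finitely many distinct subtrees. Das and Pous \cite{DP} showed that the cyclic proofs of $\Ginf+\mathrm{Cut}$ derive exactly the sequents valid in $\AL$. Their correctness condition is global, so Theorem~\ref{thm:finite} does not cover them.

Fix $d$ and an even $k\geq4d+8$. In the next lemma, all formulas are assumed to lie in $\Sub_d(S_k)$, so that their values lie in $B_{d+1}$.

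Let $\mathrm{ht}(s)\in\{0,1,2,3\}$ be the greatest size of a chain strictly above the sort $s$. For $X\in B_{d+1}$ and $(x_s,\eta)\in X^*$, define the \emph{$X$-rank} of this pair to be $(\mathrm{ht}(s),\ell)$, where $\ell\in M$ is least such that
\[
(x,x')\in X_{ss}^\ell\quad\text{and}\quad(x'_s,\eta)\in1\cup N_XX^*\quad\text{for some }x'.
\]
There is such an $\ell$ by \eqref{eq:unfold}, and there is a least one because sections are definable. Order ranks lexicographically. If $(\xi,\eta)\in X^*$ and $\xi\neq\eta$, then there is $\zeta$ such that $(\xi,\zeta)\in X$ and $(\zeta,\eta)$ is a pair in $X^*$ of smaller rank. Indeed, if $\ell>0$, take the first $X_{ss}$-step, and if $\ell=0$, take the $N_X$-step, which lowers $\mathrm{ht}$.

A \emph{witness} for $\alpha_1,\dots,\alpha_n\To\beta$ is a sequence of points $\xi_0,\dots,\xi_n$ with $(\xi_{i-1},\xi_i)\in h(\alpha_i)$ for all $i$ and $(\xi_0,\xi_n)\notin h(\beta)$. A sequent has a witness exactly when it is false under $h$. A witness assigns to each occurrence $\alpha_i=\varphi^*$ the $h(\varphi)$-rank of $(\xi_{i-1},\xi_i)$. Given a linear order on these occurrences, it thus has a \emph{rank list}.

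\begin{lemma}\label{lem:witness}
\leavevmode
\begin{enumerate}
\item For a false sequent and a linear order on the starred formulas of its antecedent, some witness has a lexicographically least rank list.
\item A witness for the conclusion of an inference of $\Ginf+\mathrm{Cut}$ yields a witness for one of its premises. The rank of a $*$-thread continuing into that premise decreases if the thread is principal, and is unchanged otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
1) There are finitely many choices for the sorts of $\xi_0,\dots,\xi_n$, so we may fix them. They form a chain and determine the first components of the ranks. The witnesses and the second components are defined from blocks on this chain of finitely many members of $B_{d+1}$. By $(\dagger)$, these blocks are all straight or all twisted. In the first case, the set of lists of second components is definable. In the second case, it becomes definable when $\sigma$ is applied to the entries whose pair starts in the sort $\bot$, since $\sigma(T^\ell)=(\sigma T)^{\sigma\ell}$. A nonempty definable set of tuples has a lexicographically least member, and $\sigma$ preserves the order.

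2) Axioms have no witnesses. In the other cases, antecedent formulas in the context keep their pairs of points. For $1$L we merge two equal points, for $\cdot$L we insert an intermediate point, and the lattice rules are immediate. For $\under$R and $/$R, the definition of the residual supplies a new first or last point. For $\under$L, $/$L, and Cut, the segment belonging to $\Pi$ either is a witness for the left premise or can be removed to give a witness for the right premise. For $\cdot$R and $*\mathrm R_1$, one of the two segments is a witness, using (S1) in the latter case. For $*$L, let $(\xi,\eta)$ be the pair of the principal formula. If $\xi=\eta$, pass to the left premise. Otherwise pass to the right premise, inserting the point $\zeta$ found above.
\end{proof}

\begin{theorem}\label{thm:cyclic}
Let $k\geq4d+8$ be even. Then $S_k$ has no cyclic proof in $\Ginf+\mathrm{Cut}$ whose formulas all belong to $\Sub_d(S_k)$.
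\end{theorem}

\begin{proof}
Suppose that there is such a proof. It contains finitely many distinct sequents. We construct an infinite branch of false sequents, each with a linear order on the starred formulas of its antecedent. Start at the root with any order. At each node, choose a witness with least rank list and move to the premise given by Lemma~\ref{lem:witness}(2). In that premise, list first the occurrences that continue a $*$-thread, in the inherited order, and then the remaining ones. This is well defined, because no sequence metavariable occurs twice in a single sequent of any rule, so that threads along a branch neither split nor merge.

Antecedents have bounded length. Hence there are only finitely many infinite maximal $*$-threads on the branch, say $n$, and at least one is progressing. Choose a node by which all of them have begun, and then a later node by which the finite threads present at the first node have ended. From there on, the infinite threads occupy the first $n$ places, in a fixed order.

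Consider the first $n$ entries of the least rank list at these nodes. The least list at a premise is no greater than the list of the witness transferred to it. By Lemma~\ref{lem:witness}(2), this $n$-tuple never increases lexicographically, and it decreases whenever an infinite thread is principal. So it takes infinitely many values. But the least rank list depends only on the sequent and the order, for which there are finitely many possibilities. This is a contradiction.
\end{proof}

\section{Conclusion}

The two hypotheses of \cite{FSS} play different roles. Analyticity can be weakened considerably, and in the commutative case every structural quasiequation can be treated, because the Kleene star solves cyclic systems of premises. The hypothesis of $*$-continuity is not needed for cut elimination. It does matter for the subformula property, which for action logic fails in every finite system of sound schematic rules and in the cyclic system.

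Some questions remain. We do not know whether tameness can be omitted from Theorem~\ref{thm:main}(2). The model of Section~\ref{sec:failure} is noncommutative, so it leaves the subformula property open for commutative action logic. Finally, Theorem~\ref{thm:finite} does not cover rules that are admissible without being sound, or calculi such as display calculi in which structural residuals may be nested without bound.

\begin{thebibliography}{99}

\bibitem{Bae} D.~Baelde. Least and greatest fixed points in linear logic. \emph{ACM Trans. Comput. Log.}, 13(1), 2012.

\bibitem{BT} S.~Berardi and M.~Tatsuta. Classical system of Martin-L\"of's inductive definitions is not equivalent to cyclic proofs. \emph{Log. Methods Comput. Sci.}, 15(3), 2019.

\bibitem{BS} J.~Brotherston and A.~Simpson. Sequent calculi for induction and infinite descent. \emph{J. Logic Comput.}, 21(6):1177--1216, 2011.

\bibitem{Bus} W.~Buszkowski. On action logic: equational theories of action algebras. \emph{J. Logic Comput.}, 17(1):199--217, 2007.

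\bibitem{CGT} A.~Ciabattoni, N.~Galatos, and K.~Terui. Algebraic proof theory for substructural logics: cut-elimination and completions. \emph{Ann. Pure Appl. Logic}, 163(3):266--290, 2012.

\bibitem{DP} A.~Das and D.~Pous. Non-wellfounded proof theory for (Kleene+action) (algebras+lattices). In \emph{Proc. CSL}, 2018.

\bibitem{DJS} A.~De, F.~Jafarrahmani, and A.~Saurin. Phase semantics for linear logic with least and greatest fixed points. In \emph{Proc. FSTTCS}, 2022.

\bibitem{EM} A.~Ehrenfeucht and A.~Mostowski. Models of axiomatic theories admitting automorphisms. \emph{Fund. Math.}, 43:50--68, 1956.

\bibitem{FSS} W.~Fussner, S.~Santschi, and B.~Sierra Miranda. Algebraic proof theory for infinitary action logic. arXiv:2501.18231, 2025.

\bibitem{GJ} N.~Galatos and P.~Jipsen. Residuated frames with applications to decidability. \emph{Trans. Amer. Math. Soc.}, 365(3):1219--1249, 2013.

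\bibitem{HK} M.~Hopkins and D.~Kozen. Parikh's theorem in commutative Kleene algebra. In \emph{Proc. LICS}, pages 394--401, 1999.

\bibitem{Jip} P.~Jipsen. From semirings to residuated Kleene lattices. \emph{Studia Logica}, 76(2):291--303, 2004.

\bibitem{Koz} D.~Kozen. On action algebras. In \emph{Logic and Information Flow}, pages 78--88. MIT Press, 1994.

\bibitem{Kuz} S.~Kuznetsov. Action logic is undecidable. \emph{ACM Trans. Comput. Log.}, 22(2), 2021. arXiv:1912.11273.

\bibitem{KPS} S.~Kuznetsov, T.~Pshenitsyn, and S.~Speranski. Reasoning from hypotheses in $*$-continuous action lattices. arXiv:2408.02118, 2024.

\bibitem{MPW} L.~Mulder, D.~Pous, and J.~Wagemaker. Continuous algebras with hypotheses. In \emph{Proc. CONCUR}, 2026. arXiv:2605.18450.

\bibitem{OBT} Y.~Oda, J.~Brotherston, and M.~Tatsuta. The failure of cut-elimination in cyclic proof for first-order logic with inductive definitions. arXiv:2106.11798, 2021.

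\bibitem{Oka} M.~Okada. A uniform semantic proof for cut-elimination and completeness of various first and higher order logics. \emph{Theoret. Comput. Sci.}, 281:471--498, 2002.

\bibitem{Pal} E.~Palka. An infinitary sequent system for the equational theory of $*$-continuous action lattices. \emph{Fund. Inform.}, 78:295--309, 2007.

\bibitem{Pil} D.~L. Pilling. Commutative regular equations and Parikh's theorem. \emph{J. London Math. Soc. (2)}, 6:663--666, 1973.

\bibitem{Pra} V.~Pratt. Action logic and pure induction. In \emph{Logics in AI (JELIA 1990)}, pages 97--120. Springer, 1991.

\bibitem{SGS} J.~Suzuki, C.~Grellois, and K.~Sano. Phase semantic cut-elimination for intuitionistic linear logic with least and greatest fixed points. arXiv:2607.20187, 2026.

\end{thebibliography}

\end{document}
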